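# A short proof of Young's formula for the lower-order terms of the 1-level density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young computed the 1-level density of two families of elliptic curves up to an error $O(\log^{-3}X)$. We derive both formulas from one lattice-point count and one identity for an Euler factor. We also prove the bound for the sum over primes whose proof the original paper omits. We obtain Young's support ranges: $(-\frac12,\frac12)$ unconditionally for one family, and $(-\frac23,\frac23)$ under GRH for the other. For the latter range we use GRH for elliptic curves as well as for Dirichlet $L$-functions. Young states that the Dirichlet case suffices; under that hypothesis alone we reach only $(-\frac12,\frac12)$.

## 1. The theorem

Let $j\in\{1,2\}$. For $v=(a,b)$ let $E_v$ be the curve $y^2=f_v(x)$, with the following data. Here $\delta$ is the number of displayed factors of $\Delta$.

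| $j$ | $f_v(x)$ | $\Delta(v)$ | $\delta$ | $A$ | $B$ |
|---|---|---|---|---|---|
| 1 | $x(x-a)(x+2b)$ | $a\cdot b\cdot(a+2b)$ | 3 | $X^{1/3}$ | $X^{1/3}$ |
| 2 | $x(x^2+2ax-b)$ | $b\cdot\frac{a^2+b}{2}$ | 2 | $X^{1/4}$ | $X^{1/2}$ |

Fix an odd $q\ge1$ and put $m=2^jq$. Fix $v_0=(a_0,b_0)\equiv(1,1)\pmod{2^j}$ with $\Delta(v_0)$ prime to $q$. Young's family $\mathcal F=\mathcal F_j$ consists of the pairs of coprime positive integers $v\equiv v_0\pmod m$. Note that $b_0$ is prime to $m$, and so is $\Delta(v)$ for $v\in\mathcal F$.

Fix $w\in C_c^\infty((0,\infty)^2)$ with $\iint w=1$, and put
$$w_X(v)=w\Big(\frac aA,\frac bB\Big),\qquad \langle F\rangle=\frac{\sum_{v\in\mathcal F}F(v)w_X(v)}{\sum_{v\in\mathcal F}w_X(v)},\qquad \mathcal L=\log X .$$
Let $\phi$ be an even Schwartz function with $\operatorname{supp}\widehat\phi\subset[-\sigma,\sigma]$. Let $D(E;\phi)=\sum\phi(\gamma\mathcal L/2\pi)$, summed over the nontrivial zeros $\frac12+i\gamma$ of $L(s,E)$.

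For an odd prime $p$, let $\chi_p$ be the Legendre symbol. Let $\eta_p(v)$ be $0$ if $\Delta(v)\equiv0\pmod p$ and $1$ otherwise. Put
$$t_p(v)=-\sum_{x\bmod p}\chi_p(f_v(x)),\qquad L_p(v)=\Big(1-\frac{t_p(v)}p+\frac{\eta_p(v)}p\Big)^{-1}.$$
Set $t_2=\eta_2=0$ and $L_2=1$. Define $\kappa_2=\frac12$ and
$$\kappa_p=\begin{cases}\big(1-\frac1p\big)(L_p(v_0)-1),&p\mid q,\\[4pt] \dfrac1{p(p+1)}\displaystyle\sum_{v\bmod p}(L_p(v)-1)+\dfrac{\delta p}{(p+1)(p^2-1)},&p\nmid m.\end{cases}$$
Finally, let $\gamma_0$ be Euler's constant, and let $c_0=1+\int_1^\infty(\theta(t)-t)t^{-2}\,dt$, where $\theta(t)=\sum_{p\le t}\log p$.

We distinguish two cases of GRH:

* **(D)** the Riemann Hypothesis for Dirichlet $L$-functions;
* **(E)** the Riemann Hypothesis for elliptic curves over $\mathbb Q$ with full rational 2-torsion.

**Theorem.** *As $X\to\infty$,*
$$\langle D(E_v;\phi)\rangle=\tfrac12\phi(0)+\widehat\phi(0)+\frac{C\,\widehat\phi(0)}{\mathcal L}+O(\mathcal L^{-3}),\tag{1}$$
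*where*
$$C=\iint w\log(2^{2j+3}\Delta)-\delta\sum_{p\nmid m}\frac{\log p}{p^2-1}-2\log2\pi-2\gamma_0+2c_0-2\sum_p\kappa_p\log p,$$
*in each of the following cases:*

* **(a)** *unconditionally, if $j=2$ and $\sigma<\frac12$, or if $j=1$ and $\sigma<\frac13$;*
* **(b)** *under (D) and (E), if $j=1$ and $\sigma<\frac23$;*
* **(c)** *under (D) alone, if $j=1$ and $\sigma<\frac12$.*

### Previous work

Formula (1) is due to Young [Y1]. His Theorem 1.6 treats $j=1$ and $\sigma<\frac23$ conditionally. His Theorem 1.8 treats $j=2$ and $\sigma<\frac12$ unconditionally. For the terms $t_p(v)$ of the explicit formula, which determine the admissible support, he says that the proofs are "essentially carried out" in [Y2].

I know of no later proof of these theorems. Miller [Mi] computed lower-order terms for other families, and David, Huynh and Parks [DHP] did so assuming the ratios conjectures. Baier and Zhao [BZ] and Cho and Jeong [CJ] treat the main term, for all curves and for curves with prescribed torsion respectively.

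### What is new

The contribution is a shorter proof that uses only textbook results.

1. One counting lemma handles the size of the family, the bad primes, the higher prime powers and the average conductor. In [Y1] these need separate arguments, and the last uses Mellin inversion, two auxiliary Euler products and Burgess's bound.
2. One identity, (7) below, evaluates the contribution of every prime, good or bad.
3. The terms $t_p(v)$ are estimated in full, including the condition $\gcd(a,b)=1$.

**Where this falls short.** Part (a) contains Young's Theorem 1.8. Part (b) gives the formula and support range of his Theorem 1.6 under GRH, which is the standing assumption of [Y2]. However, Young says after Theorem 1.6 that (D) alone suffices for $\sigma<\frac23$. I have not been able to prove that stronger assertion. Hypothesis (E) is used once, to discard pairs with a large common factor. Section 6 states exactly which estimate is missing without it.

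### Comparison with Young's constants

In the notation of [Y1], with the family index suppressed:

* The first two terms of $C$ are $c_1+d_1$, and $-2\log2\pi-2\gamma_0$ is $c_2$.
* The primes $p\mid q$ in the last sum give $e(a_0,b_0)$.
* For $p\nmid m$, the first part of $\kappa_p$ gives $c_5+d_5$.
* The remaining terms give $\sum_{k=3,4,6}(c_k+d_k)$, because
$$\frac p{(p+1)(p^2-1)}=\frac1{(p+1)(p^2-1)}+\frac1{p(p+1)}-\frac1{p(p+1)^2}.$$

This corrects two misprints. The printed $c_4$ subtracts $2\log2$, but it should subtract $\log2$, as the proof of [Y1, Lemma 8.2] itself finds. Also, $d_{2,2}$ in the statement of Theorem 1.8 should be $d_{6,2}$.

## 2. Standard facts

Implied constants may depend on $q,w,\phi$ and on an arbitrarily small $\varepsilon>0$. Write $e(x)=e^{2\pi ix}$, $P=X^\sigma$ and $\Phi(x)=\widehat\phi(\log x/\mathcal L)$. Then $\Phi(x)=0$ for $x\ge P$. In every case of the theorem, $\sqrt P/A$ is a negative power of $X$.

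**The conductor.** Let $v\in\mathcal F$ and let $p$ be odd. Modulo $p$, the cubic $f_v$ has a repeated root exactly when $p\mid\Delta(v)$. It has no triple root, since that would force $p\mid\gcd(a,b)$. So the reduction is good or multiplicative.

At $2$ we apply Tate's algorithm [Si, IV.9], as Young does.

* For $j=1$ the discriminant has valuation $6$, while $a_6=0$ and $8\nmid b_8=-4a^2b^2$. The type is III and the conductor exponent is $5$.
* For $j=2$ the discriminant has valuation $7$. After $x\mapsto x+1$ the singular point is the origin, and $a_6=1+2a-b\equiv2\pmod4$. The type is II and the exponent is $7$.

Thus the conductor is $N_v=2^{2j+3}\operatorname{rad}\Delta(v)$, where $\operatorname{rad}n$ is the product of the primes dividing $n$. The Euler factor at any $p$ is $(1-\alpha p^{-s})^{-1}(1-\beta p^{-s})^{-1}$, with
$$\alpha+\beta=t_p(v)/\sqrt p,\qquad\alpha\beta=\eta_p(v),\qquad|\alpha|,|\beta|\le1.$$
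Put $s_{p,\nu}(v)=\alpha^\nu+\beta^\nu$.

**The explicit formula.** By modularity and [IK, Theorem 5.12],
$$D(E_v;\phi)=\frac{\widehat\phi(0)}{\mathcal L}(\log N_v-2\log2\pi-2\gamma_0)-\frac2{\mathcal L}\sum_{p}\sum_{\nu\ge1}\frac{s_{p,\nu}(v)\log p}{p^{\nu/2}}\Phi(p^\nu)+O(\mathcal L^{-3}).\tag2$$
Here we have evaluated the term $\frac2{\mathcal L}\int\phi(x)\frac{\Gamma'}\Gamma(1+\frac{2\pi ix}{\mathcal L})\,dx$, using that the even part of $\frac{\Gamma'}\Gamma(1+it)$ is $-\gamma_0+O(t^2)$.

**The prime number theorem.** For $y\ge0$ we have $\sum_{p\le e^y}p^{-1}\log p=y+c_0+O((1+y)^{-3})$. Integrate this against $-\frac d{dy}\widehat\phi(2y/\mathcal L)$, which is $O(y/\mathcal L^2)$ because $\widehat\phi$ is even. The result is
$$\sum_p\frac{\log p}p\Phi(p^2)=\frac{\mathcal L}4\phi(0)+c_0\widehat\phi(0)+O(\mathcal L^{-2}).\tag3$$

**Character sums.** We have $\sum_{x\bmod p}\chi_p(x)e(kx/p)=\chi_p(k)G_p$, where $G_p=\sqrt p$ or $i\sqrt p$ according as $p\equiv1$ or $3\pmod4$. Weil's bound [We] gives $\sum_{x\bmod p}\chi_p(r(x))e(s(x)/p)\ll\sqrt p$ for polynomials $r,s\in\mathbb F_p[x]$ of degree $1$ or $2$.

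**Consequences of GRH** (see [IK, §5.7]). Let $x\ge2$. Under (D), a character $\psi$ modulo $r$ satisfies
$$\sum_{p\le x}\psi(p)\log p\ll\sqrt x\log^2(rx)\quad(\psi\text{ nonprincipal}),\qquad\sum_{d\le x}\mu(d)\psi(d)\ll\sqrt x\,(rx)^\varepsilon.\tag4$$
If an elliptic curve of conductor $r$ satisfies the Riemann Hypothesis, the first bound also holds with $\psi(p)$ replaced by its normalized trace of Frobenius.

## 3. Counting, and the average conductor

Call $v\bmod n$ *primitive* if $\gcd(a,b,n)=1$. There are $n^2\prod_{p\mid n}(1-p^{-2})$ primitive classes. Write $\mathbb E$ for the mean over them.

**Lemma 1.** *Let $W\in C_c^\infty((0,\infty)^2)$. Let $n$ be prime to $m$, and let $F(v)$ depend only on $v\bmod n$, with $|F|\le1$. Then*
$$\sum_{v\in\mathcal F}F(v)W\Big(\frac aA,\frac bB\Big)=\frac{AB}{m^2}\prod_{p\nmid m}(1-p^{-2})\cdot\mathbb EF\iint W+O_W(nB\mathcal L).$$
*In particular, $\sum_{v\in\mathcal F}w_X(v)\asymp AB$ and $\langle F\rangle=\mathbb EF+O(n\mathcal L/A)$.*

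*Proof.* We may set $F=0$ on the imprimitive classes. By Möbius inversion the sum equals
$$\sum_{\substack{d\ll A\\(d,mn)=1}}\mu(d)\sum_{\substack{v\equiv v_0\ (m)\\ d\mid v}}F(v)W\Big(\frac aA,\frac bB\Big).$$
We claim that the inner sum is
$$\frac{AB}{(dmn)^2}\sum_{v\bmod n}F(v)\iint W+O\Big(\frac{nB}d\Big).$$
If $dn\le A$, split it into $n^2$ classes modulo $dmn$. Each gives a Riemann sum with error $O(B/(dn))$. If $dn>A$, both the inner sum and the claimed main term are $O(AB/d^2)=O(nB/d)$.

Summing over $d$ proves the lemma, since $\sum_{(d,mn)=1}\mu(d)d^{-2}=\prod_{p\nmid mn}(1-p^{-2})$ and the omitted tail of this series is $O(1/A)$. ∎

Let $p\nmid m$. On a primitive class modulo $p^k$, at most one of the $\delta$ factors of $\Delta$ is divisible by $p$. Each factor vanishes modulo $p^k$ on exactly $p^{k-1}(p-1)$ primitive classes. Hence
$$\mathbb E\,\mathbf 1_{p^k\mid\Delta}=\frac\delta{p^{k-1}(p+1)}.\tag5$$
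We also have the uniform bound $\langle\mathbf 1_{p^k\mid\Delta}\rangle\ll p^{-k}$. Indeed, for $v\in\mathcal F$ in the support of $w_X$, each factor is a positive integer $O(B)$ and takes each value $O(A)$ times.

Since $\Delta(v)=X\Delta(a/A,b/B)$,
$$\log N_v=\mathcal L+\log\Big(2^{2j+3}\Delta\Big(\frac aA,\frac bB\Big)\Big)-\sum_{p\nmid m}\sum_{k\ge2}\mathbf 1_{p^k\mid\Delta(v)}\log p.$$
(A decomposition of this kind is used in [Y2] for the leading term.) Average the second term by Lemma 1 with $W=w\log(2^{2j+3}\Delta)$. In the double sum, use Lemma 1 and (5) for $p^k\le\sqrt A$, and the uniform bound for $p^k>\sqrt A$. Since $\sum_{p^k\le Y,\,k\ge2}\log p\ll\sqrt Y$, we obtain
$$\langle\log N_v\rangle=\mathcal L+\iint w\log(2^{2j+3}\Delta)-\delta\sum_{p\nmid m}\frac{\log p}{p^2-1}+O(A^{-1/4}\mathcal L).\tag6$$

## 4. The contribution of each prime

For $p\nmid m$, let $\bar s_{p,\nu}=\mathbb E s_{p,\nu}$ be the mean over nonzero $v\bmod p$. For $p\mid m$, let $\bar s_{p,\nu}$ be the constant value of $s_{p,\nu}$ on $\mathcal F$.

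**Lemma 2.** *If $p\nmid m$, then $\bar s_{p,1}=0$ and $\bar s_{p,2}=-1+O(1/p)$. For every $p$,*
$$\frac1p+\sum_{\nu\ge1}\frac{\bar s_{p,\nu}}{p^{\nu/2}}=\kappa_p.$$

*Proof.* Let $p\nmid m$, and let $c$ be a quadratic nonresidue. The substitution $x\mapsto cx$ shows that the bijection $(a,b)\mapsto(ca,c^jb)$ preserves $\eta_p$ and changes the sign of $t_p$. Thus $\bar s_{p,1}=0$.

Next use $\sum_z\chi_p((x-z)(y-z))=p\mathbf 1_{x=y}-1$ in $\mathbb F_p$. For $j=1$ it gives
$$\sum_vt_p(v)^2=\sum_{x,y}\chi_p(xy)(p\mathbf 1_{x=y}-1)^2=p(p-1)(p-2).$$
For $j=2$ it gives
$$\sum_vt_p(v)^2=\sum_{x,y}\chi_p(xy)\sum_a(p\mathbf 1_{x^2+2ax=y^2+2ay}-1)=p(p-1)^2,$$
since the sum over $a$ vanishes when $x\ne y$. Now $s_{p,2}=t_p^2/p-2\eta_p$ and $t_p(0)=0$, so (5) yields $\bar s_{p,2}=-1+O(1/p)$.

For any $p$, summing two geometric series gives $\sum_\nu s_{p,\nu}p^{-\nu/2}=(t_p-2\eta_p)L_p/p$. Since $L_p-1=(t_p-\eta_p)L_p/p$, this becomes
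$$\frac1p+\sum_{\nu\ge1}\frac{s_{p,\nu}}{p^{\nu/2}}=\Big(1-\frac1p\Big)(L_p-1)+\frac{(1-\eta_p)L_p}p.\tag7$$
For $p\mid m$ the right side is $\kappa_p$.

For $p\nmid m$, average (7) over the $p^2-1$ nonzero classes. As $L_p(0)=1$, the first term on the right gives the first part of $\kappa_p$. By (5), the classes with $\eta_p=0$ have proportion $\delta/(p+1)$. On them $t_p=\pm1$, and the bijection above shows that the two signs are equally frequent. So $L_p$ has mean $p^2/(p^2-1)$ there, which gives the second part of $\kappa_p$. ∎

The terms of (2) that Lemma 1 does not reach are
$$\Pi(v)=\sum_{p\nmid m}t_p(v)\frac{\log p}p\Phi(p).$$

**Proposition.** *In each case of the theorem there is $c>0$ such that*
$$S:=\sum_{v\in\mathcal F}w_X(v)\Pi(v)\ll ABX^{-c}.$$

*Proof of the theorem, given the proposition.* Average (2), and replace each $\langle s_{p,\nu}\rangle$ by $\bar s_{p,\nu}$. For $p\mid m$ this is exact. For $p\nmid m$ and $\nu=1$ the total error is $O(X^{-c})$, by the proposition. For $\nu\ge2$, Lemma 1 bounds the total error by
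$$\sum_{p\le\sqrt P}\frac{\log p}p\cdot\frac{p\mathcal L}A\ll\frac{\sqrt P\,\mathcal L}A.$$
Up to a negative power of $X$, the average of the double sum in (2) is therefore
$$-\sum_p\frac{\log p}p\Phi(p^2)+\sum_{p,\nu}\frac{(\bar s_{p,\nu}+\mathbf 1_{\nu=2})\log p}{p^{\nu/2}}\Phi(p^\nu).$$
The first sum is evaluated in (3). By Lemma 2 and $|\bar s_{p,\nu}|\le2$, the coefficients of the second sum remain absolutely summable after multiplication by $(\nu\log p)^2$. Since $\Phi(p^\nu)=\widehat\phi(0)+O((\nu\log p/\mathcal L)^2)$, that sum equals
$$\widehat\phi(0)\sum_p\kappa_p\log p+O(\mathcal L^{-2}).$$
Together with (6), this proves (1). ∎

## 5. Proof of the proposition

### The unconditional case (a)

Fix $p\nmid m$ and $a$. Evaluating the Gauss sum in $b$ gives
$$\sum_{b\bmod p}t_p(a,b)e\Big(\frac{kb}p\Big)=\begin{cases}-\chi_p(2k)G_p\sum_x\chi_p(x(x-a))\,e(-\bar2kx/p),&j=1,\\[2pt] -\chi_p(-k)G_p\sum_x\chi_p(x)\,e(k(x^2+2ax)/p),&j=2,\end{cases}$$
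where a bar over an integer denotes its modular inverse. This is $0$ for $k\equiv0$, and $O(p)$ otherwise by Weil's bound.

By Fourier inversion, the sum of $t_p(a,b)$ over any finite progression in $b$ with difference $r$ prime to $p$ is
$$\ll\sum_{k=1}^{p-1}\|kr/p\|^{-1}\ll p\log p,$$
where $\|\cdot\|$ is the distance to the nearest integer. By partial summation, the same bound holds with the weight $w_X$.

Detect $\gcd(a,b)=1$ by summing $\mu(d)$ over $d\mid a$ with $(d,m)=1$ and $d\mid b$. The terms with $p\mid d$ vanish, because $t_p(0)=0$. In the others, $b$ runs over a progression with difference $dm$. With $\tau$ the divisor function, we get
$$S\ll\sum_{p\le P}\frac{\log p}p\sum_{a\ll A}\tau(a)\,p\log p\ll AP\mathcal L^2.$$
This proves case (a), where $P/B$ is a negative power of $X$.

### Small common factors

From now on $j=1$, so $A=B$, and we assume (D). Möbius inversion gives
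$$S=\sum_{d\ll A}\mu(d)S_d,\qquad S_d=\sum_{\substack{u\in\mathbb Z^2\\du\equiv v_0\ (m)}}w(du/A)\,\Pi(du).$$
Here $S_d=0$ unless $(d,m)=1$. Note that $t_p(du)=\chi_p(d)t_p(u)$. The next lemma follows the method of [Y2]: Poisson summation, then GRH for the resulting characters.

**Lemma 3.** *Under (D), $S_d\ll X^\varepsilon(P+A\sqrt P/d)$.*

*Proof.* For $\xi=(h,k)$ put $Q(\xi)=hk(k-2h)$. In the variables $x$, $x-a$, $x+2b$, the Fourier transform of $t_p$ is a product of three Gauss sums:
$$\sum_{u\bmod p}t_p(u)e(\xi\cdot u/p)=-G_p^3\,\chi_p\big((h-\bar2k)(-h)(\bar2k)\big)=-G_p^3\,\chi_p(Q(\xi)).$$
Let $du_0\equiv v_0\pmod m$. Poisson summation modulo $mp$ and the Chinese remainder theorem give
$$S_d=-\frac{A^2}{d^2m^2}\sum_{Q(\xi)\ne0}\ \sum_{p\nmid m}\omega_\xi(p)\,\chi_p(dmQ(\xi))\,(\log p)\,V_\xi(p),\tag8$$
where
$$\omega_\xi(p)=\Big(\frac{G_p}{\sqrt p}\Big)^3e\Big(\frac{\bar p\,\xi\cdot u_0}m\Big),\qquad V_\xi(x)=x^{-3/2}\,\Phi(x)\,\widehat w\Big(\frac{A\xi}{dmx}\Big).$$
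The factor $\omega_\xi(p)$ has absolute value $1$ and depends only on $p\bmod2m$. It is therefore a linear combination of the characters modulo $2m$, with bounded coefficients.

Call $\xi$ *exceptional* if $Q(\xi)\ne0$ and every prime not dividing $dm$ divides $Q(\xi)$ to an even power. For the other $\xi$ in (8), the product of $p\mapsto\chi_p(dmQ(\xi))$ with any character modulo $2m$ is a nonprincipal character modulo $4dm|Q(\xi)|$. By (4) and the trivial bound, for $2\le x\le P$,
$$\Theta_\xi(x):=\sum_{p\le x,\ p\nmid m}\omega_\xi(p)\chi_p(dmQ(\xi))\log p\ll\sqrt x\log^2(X|\xi|)+x\,\mathbf 1_{\xi\text{ exceptional}}.$$

To count the exceptional $\xi$ with $|\xi|\le R$, write $\xi=g\cdot(h',k')$ with $g\ge1$ and $h',k'$ coprime. No odd prime divides two of $h'$, $k'$, $k'-2h'$. Hence each of $|h'|$ and $|k'|$ is a nonzero square times a divisor of $dmg$. The count is thus at most
$$\sum_{g\le R}\Big(2\tau(dmg)\sqrt{R/g}\Big)^2\ll R\,(XR)^\varepsilon.$$

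Put $H=dx/A$. Since $\widehat w$ is a Schwartz function, $V_\xi'(x)\ll x^{-5/2}\min(1,(H/|\xi|)^3)$. Summing over dyadic ranges of $|\xi|$ gives
$$\sum_{Q(\xi)\ne0}|\Theta_\xi(x)V'_\xi(x)|\ll X^\varepsilon x^{-5/2}\big(H^2\sqrt x+Hx\big).$$
This also holds for $H<1$, since $\xi=0$ does not occur. Partial summation in (8) now yields
$$S_d\ll X^\varepsilon\int_2^P\Big(1+\frac A{d\sqrt x}\Big)dx\ll X^\varepsilon\Big(P+\frac{A\sqrt P}d\Big).\qquad∎$$

Consequently, for $1\le Z\le A$,
$$\sum_{d\le Z}\mu(d)S_d\ll X^\varepsilon\big(PZ+A\sqrt P\big).\tag9$$

### Large common factors: case (b)

Let $v$ be any integer point in the support of $w_X$, primitive or not. Then $E_v$ has full rational 2-torsion and conductor $O(X^2)$. Its trace of Frobenius is $t_p(v)$ for all $p\nmid2\Delta(v)$, and the primes dividing $m\Delta(v)$ contribute only $O(\mathcal L)$ to a sum such as $\Pi(v)$.

So (E), the elliptic-curve form of (4), and partial summation give $\Pi(v)\ll\mathcal L^3$. Hence $S_d\ll\mathcal L^3A^2/d^2$. Taking $Z=A/\sqrt P$ in (9), we obtain
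$$S\ll X^\varepsilon\big(PZ+A\sqrt P+A^2/Z\big)\ll X^\varepsilon A\sqrt P.$$
This proves case (b), since $P=A^{3\sigma}$ with $3\sigma<2$.

### Large common factors: case (c)

Without (E), we use cancellation in $\mu(d)$. We have
$$\sum_{d>Z}\mu(d)S_d=\sum_{p\nmid m}\frac{\log p}p\Phi(p)\sum_{0<|u|\ll A/Z}t_p(u)\sum_{\substack{d>Z\\du\equiv v_0\ (m)}}\mu(d)\chi_p(d)\,w(du/A).$$
The congruence confines $d$ to at most one reduced class modulo $m$. Detect this class by characters and apply (4) with partial summation. The innermost sum is then $O(X^\varepsilon(A/|u|)^{1/2})$. Since $|t_p(u)|\le2\sqrt p$, the whole expression is $O(X^\varepsilon\sqrt P\,A^2Z^{-3/2})$.

Taking $Z=\sqrt A$ and adding (9) gives
$$S\ll X^\varepsilon\big(A^{1/2}P+A^{5/4}P^{1/2}\big).$$
This proves case (c), since $P=A^{3\sigma}$ with $3\sigma<\frac32$. The proposition and the theorem follow. ∎

## 6. What is needed to remove (E)

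Sections 2–4 show unconditionally that, in the support ranges considered, (1) is equivalent to $S\ll AB\mathcal L^{-2}$. Assume only (D), and let $j=1$ and $\frac12\le\sigma<\frac23$. By (9), formula (1) is then equivalent to
$$\sum_{d>A/\sqrt P}\mu(d)S_d\ll A^2\mathcal L^{-2}.$$
Lemma 3 bounds this sum only by $X^\varepsilon AP$. The sum comes entirely from the condition $\gcd(a,b)=1$: without that condition only $S_1$ occurs, and Lemma 3 gives a power saving for every $\sigma<\frac23$. I do not know how to prove the displayed bound from (D) alone.
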